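\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{introthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\YY}{\mathbb Y}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\ad}{\mathrm{ad}}
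\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title{Conformal field theories for W-algebras\\ at real quadratic levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every simple Lie algebra we construct infinitely many full field algebras with irrational central charge, discrete spectrum and a partition function that is invariant under a congruence subgroup. They have no logarithms, and their chiral algebras are exactly principal W-algebras. The simplest one has Virasoro symmetry only and $c=\bar c=13-6\sqrt5$. The theories are not unitary.

Conversely, we determine all positive levels with irrational central charges at which degenerate fields form a modular theory. The central charges are then always real quadratic.
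\end{abstract}

\section{Introduction}

A two dimensional conformal field theory couples modules for a holomorphic and an antiholomorphic vertex algebra. In a rational theory finitely many modules suffice, their characters are modular, and the central charge is a rational number \cite{AM,V,DLM}. A basic question is how much of this survives without rationality.

For affine vertex algebras at admissible level, Creutzig \cite{C} showed in the simply laced case that rigidity and a Verlinde formula for ordinary modules survive. His proof uses two families of W-algebra modules that centralize each other, and an equivalence of the kind predicted by Aganagic, Frenkel and Okounkov \cite{AFO} under an integral shift of the inverse level. In those examples the central charge is still rational. We show that the same two structures lead to modular theories whose central charge is irrational.

Let $\g$ be a simple Lie algebra of rank $l$ and lacing number $r^\vee$. Write $\cW^\kappa$ for its principal W-algebra at level $\kappa-h^\vee$. For irrational $\kappa$ it has simple modules $T^\kappa_{\lambda,\mu}$, the \emph{degenerate} modules, labelled by a dominant weight $\lambda$ and a dominant coweight $\mu$. Fix positive integers $a,b$ and let $\kappa>\kappa'>0$ be the solution of
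\begin{equation}\label{eq:levels}
\kappa-\kappa'=a,\qquad \frac1{\kappa'}-\frac1{\kappa}=r^\vee b .
\end{equation}
Put $n=r^\vee ab$. Then $\varepsilon=\kappa/\kappa'$ satisfies $\varepsilon+\varepsilon^{-1}=n+2$, so it is a unit of the real quadratic field $K=\Q(\sqrt{n(n+4)})$. Below, $Q$ and $Q^\vee$ are the root and coroot lattices, and a bar marks the antiholomorphic factor.

\begin{introthm}
The space
\begin{equation}\label{eq:H}
\cH_{a,b}=\bigoplus_{\lambda\in P_+\cap Q}\ \bigoplus_{\mu\in P_+^\vee\cap Q^\vee}
T^{\kappa}_{\lambda,\mu}\otimes\overline{T^{\kappa'}_{\lambda^*,\mu^*}}
\end{equation}
is a full field algebra with nondegenerate two-point function. All spins are integers, and the space of states below any given scaling dimension is finite dimensional. The holomorphic fields form exactly $\cW^\kappa$ and the antiholomorphic fields exactly $\cW^{\kappa'}$. Both central charges are irrational and generate $K$.
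\end{introthm}

This is Theorem \ref{thm:exist}. Here a full field algebra has single-valued, crossing symmetric correlation functions on the sphere and a convergent operator product expansion, see Proposition \ref{prop:fields}. For each $\g$, every real quadratic field occurs. For $\g=\mathfrak{sl}_2$ and $a=b$ the theory is
\[
\bigoplus_{r,s\ \mathrm{odd}}L_{r,s}\otimes\overline{L_{s,r}},\qquad c=\bar c=13-6\sqrt{a^2+4},
\]
with $L_{r,s}$ the simple Virasoro modules of the Kac table. Every state other than the vacuum has positive scaling dimension.

\subsection{Modularity without rationality}

The partition function of a theory $\cH$ is $Z(\tau)=\tr_{\cH}q^{L_0-c/24}\bar q^{\bar L_0-\bar c/24}$, with $q=e^{2\pi i\tau}$. We call the theory \emph{modular} if $Z$ converges on the upper half plane and its $SL_2(\Z)$-translates span a finite dimensional space of absolutely convergent series $\sum_j m_jq^{u_j}\bar q^{v_j}$, with real exponents and $u_j+v_j\to\infty$. This is the non-chiral form of the property enjoyed by the characters of a strongly rational vertex operator algebra.

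Let $N$ be the number of positive roots and $d_1,\dots,d_l$ the degrees of the Weyl group $W$. The polynomial $|G(x)|=x^N\prod_i(x^{d_i}-1)$ gives the order of the Chevalley group of type $\g$ when $x$ is a prime power.

\begin{introthm}
The theory $\cH_{a,b}$ is modular. Its partition function is
\[
Z_{a,b}(\tau)=\frac{1}{|W|\,|\eta(\tau)|^{2l}}\sum_{w\in W}\sgn(w)\,\Theta_w(\tau),
\]
where each $\Theta_w$ is a Siegel--Narain theta function of an even lattice of signature $(l,l)$. It is invariant under a congruence subgroup, and
\[
Z_{a,b}(it)\sim\frac{\varepsilon^{\dim\g/2}}{[P:Q]\,|G(\varepsilon)|}\;e^{\pi l/6t}\qquad(t\to0^+).
\]
\end{introthm}

This is Theorem \ref{thm:modular}. In the rational case the constant in Cardy's formula is an entry of the $S$-matrix. Here it is given by the order of a finite group of Lie type, evaluated at a quadratic unit.

\subsection{Classification}

Theories with discrete spectrum exist at every positive irrational level, for example the vacuum sector alone. Modularity is the restrictive condition. It no longer forces the central charge to be rational, but it does force it to be quadratic.

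\begin{introthm}
Let $\kappa,\kappa'>0$ be such that $\cW^\kappa$ and $\cW^{\kappa'}$ have irrational central charges. A modular theory of degenerate fields for these two algebras exists if and only if \eqref{eq:levels} holds for positive integers $a,b$, up to Feigin--Frenkel duality and the exchange of $\kappa$ and $\kappa'$. In particular, both central charges then lie in one real quadratic field.
\end{introthm}

This is Theorem \ref{thm:class}. For the Virasoro algebra at these levels the degenerate modules are all the simple $C_1$-cofinite modules \cite{CJORY}.

\subsection{Earlier work and scope}

The categorical input is the description of the degenerate modules by Arakawa and Li \cite{AL}. It rests on Huang's theorem on $C_1$-cofinite modules \cite{H} and extends \cite{CJORY,CDN}. We glue categories as in Creutzig, Kanade and McRae \cite{CKM}, and pass to correlation functions as in Huang and Kong \cite{HK,K}. Gluing along integral level shifts, including a non-chiral version, was studied for affine algebras by Moriwaki \cite{M}.

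The idea of placing the level at a fixed point of a hyperbolic M\"obius transformation has a chiral precedent. Flohr's parabolic W-algebras \cite{F} have this form. Evans \cite{E} obtains $\bigoplus_rL_{r,r}$ with $\kappa+\kappa^{-1}\in\Z$ from the S-fold theories of \cite{GK}, and discusses general monodromies. There the central charge is rational. What is new here is that the gluing passes through the antiholomorphic sector. The irrational parts of $c$ and $\bar c$ then cancel only in $c-\bar c$.

Setting $a=b=0$ gives the generalized minimal models \cite{R}, whose partition functions diverge. A compact boson with background charge can be modular at irrational $c$, but it has spin one currents and its vacuum is not self-dual. Unitary stress tensors with irrational central charge arise in the affine-Virasoro construction \cite{HKOC}.

We do not solve the well-known problem of constructing a compact \emph{unitary} irrational theory with only Virasoro symmetry, for which see \cite{BFLT}. Our theories are not unitary. They are invariant under a congruence subgroup only, and Proposition \ref{prop:noS} shows that invariance under all of $SL_2(\Z)$ is impossible with degenerate fields. We treat correlation functions on the sphere and the partition function on the torus, and make no claim in higher genus.

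\section{Commutative algebras}

Let $\cC$ be a semisimple ribbon category over $\CC$ with product $\boxtimes$, simple unit $\one$ and twist $\theta$. It may have infinitely many simple objects, and we write $\cC_\oplus$ for its completion under direct sums. A \emph{tensor subcategory} is a full subcategory closed under products, duals, finite sums and summands. The category $\cC^\rev$ has the inverse braiding and twist, and $\boxtimes_D$ is the Deligne product. Our general reference is \cite{EGNO}.

\begin{defi}
A commutative associative algebra $(A,m)$ in $\cC_\oplus$ is \emph{haploid} if $\Hom(\one,A)=\CC$. Let $e:A\to\one$ be the projection. Then $A$ is \emph{nondegenerate} if for every simple $S$ and every nonzero $f:S\to A$ there is $g:S^*\to A$ with $e\circ m\circ(f\boxtimes g)\neq0$.
\end{defi}

A simple haploid algebra is nondegenerate, because the radical of $e\circ m$ is a proper ideal.

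\begin{thm}[{\cite[Main Theorem 1]{CKM}}]\label{thm:canonical}
Let $E:\cC\to\cD$ be a braided equivalence of semisimple ribbon categories. Then $\bigoplus_{X\in\Irr\cC}X\otimes E(X)^*$ is a simple haploid commutative associative algebra in $(\cC\boxtimes_D\cD^\rev)_\oplus$.
\end{thm}

A converse is also proved in \cite{CKM}. We need a variant that allows infinite multiplicities a priori and does not require the two factors to centralize each other.

\begin{lem}\label{lem:goursat}
Let $\cX,\cY$ be tensor subcategories of $\cC$ such that $(X,Y)\mapsto X\boxtimes Y$ is a bijection $\Irr\cX\times\Irr\cY\to\Irr\cC$. Let $A$ be a nondegenerate haploid commutative algebra in $\cC_\oplus$ that contains no simple object of $\cX$ or $\cY$ other than $\one$. Then there are tensor subcategories $\cX_A\subset\cX$, $\cY_A\subset\cY$ and a tensor equivalence $E:\cX_A\to\cY_A$ such that
\[
A\cong\bigoplus_{X\in\Irr\cX_A}X\boxtimes E(X)^*.
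\]
\end{lem}

\begin{proof}
Induction $\cF(X)=A\boxtimes X$ is a tensor functor to $A$-modules, and
\[
\Hom_A(\cF X,\cF Y)=\Hom(X\boxtimes Y^*,A).
\]
By hypothesis it is fully faithful on $\cX$ and on $\cY$.

Let $X\in\cX$ and $Y\in\cY$ be simple, and let $f:X\boxtimes Y\to A$ be nonzero. Choose $g:Y^*\boxtimes X^*\to A$ such that $e\circ m\circ(f\boxtimes g)$ is nonzero. Since $X\boxtimes Y$ is simple, this pairing is $\gamma\neq0$ times the evaluation. The maps $f$ and $g$ correspond to $\varphi:\cF X\to\cF Y^*$ and $\psi:\cF Y^*\to\cF X$.

The composite $\psi\varphi$ is a scalar. To find it, restrict to $X\subset A\boxtimes X$ and apply $e\boxtimes\Id_X$. The $Y$-strand closes to a loop and the $X$-strand straightens, so the scalar is $\gamma\dim Y$. This is nonzero because $\cC$ is semisimple. Hence $\varphi\psi$ is a nonzero element of $\End(\cF Y^*)=\CC$, and $\varphi$ is an isomorphism.

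Thus $X\boxtimes Y$ occurs in $A$ if and only if $\cF X\cong\cF Y^*$, and it then occurs once. Let $\cX_A$ and $\cY_A$ consist of the objects whose images lie, up to isomorphism, in both $\cF(\cX)$ and $\cF(\cY)$. They are closed under products and duals since $\cF$ is a tensor functor, and under summands by full faithfulness. Take $E=(\cF|_{\cY_A})^{-1}\circ\cF|_{\cX_A}$.
\end{proof}

\section{Degenerate modules at irrational level}

We identify the real Cartan subalgebra $\h_\R$ with its dual by the form for which long roots have square length two. Let $P,P^\vee$ be the weight and coweight lattices and $\rho,\rho^\vee$ the Weyl vector and covector. Let $\lambda^*=-w_0\lambda$, and let $\check\g$ be the Langlands dual algebra.

Throughout, $\kappa$ is a positive irrational number. The algebra $\cW^\kappa$ has central charge
\begin{equation}\label{eq:c}
c(\kappa)=l-\frac{12}{\kappa}\,|\rho-\kappa\rho^\vee|^2 .
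\end{equation}
Feigin--Frenkel duality identifies it with the W-algebra of $\check\g$ at $\check\kappa=1/(r^\vee\kappa)$ and exchanges the two labels of $T^\kappa_{\lambda,\mu}$. With $x=\lambda+\rho$ and $y=\mu+\rho^\vee$, the lowest weight and the normalized character of $T^\kappa_{\lambda,\mu}$ are \cite{AF}
\begin{align}
h^\kappa_{\lambda,\mu}&=\frac{|x-\kappa y|^2-|\rho-\kappa\rho^\vee|^2}{2\kappa},\label{eq:h}\\
\chi^\kappa(x,y)&=\frac1{\eta(\tau)^l}\sum_{w\in W}\sgn(w)\,q^{|wx-\kappa y|^2/2\kappa}.\label{eq:char}
\end{align}
Both are unchanged when a diagram automorphism, such as $*$, is applied to $\lambda$ and $\mu$ simultaneously.

\begin{thm}[{\cite[Theorems 2--4, Corollary 5]{AL}}]\label{thm:AL}
The modules $T^\kappa_{\lambda,\mu}$, for $\lambda\in P_+$ and $\mu\in P_+^\vee$, are simple, $C_1$-cofinite and pairwise non-isomorphic. Their finite direct sums form a semisimple rigid braided tensor category $\cC_\kappa$ with the fusion rules of $\g\oplus\check\g$.

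The subcategories $\cC^L_\kappa$ of the $T^\kappa_{\lambda,0}$ and $\cC^R_\kappa$ of the $T^\kappa_{0,\mu}$ are braided equivalent to the Kazhdan--Lusztig categories of $\g$ at $\kappa$ and of $\check\g$ at $\check\kappa$. The product $\cC^L_\kappa\boxtimes_D\cC^R_\kappa\to\cC_\kappa$ is a tensor equivalence, and the monodromy of $T^\kappa_{\lambda,0}$ and $T^\kappa_{0,\mu}$ is $e^{-2\pi i(\lambda,\mu)}$.
\end{thm}

The twist is $e^{2\pi iL_0}$, and the dual of $T^\kappa_{\lambda,\mu}$ is $T^\kappa_{\lambda^*,\mu^*}$. At irrational level the Kazhdan--Lusztig category of $\g$ is braided equivalent to the category of finite dimensional weight modules of $U_v(\g)$, where $v=e^{\pi i/r^\vee\kappa}$ \cite{KL,L,Z}.

Let $\cC^{L,\ad}_\kappa$, $\cC^{R,\ad}_\kappa$ and $\cC^\ad_\kappa$ be the subcategories with $\lambda\in Q$ and $\mu\in Q^\vee$. The monodromy in Theorem \ref{thm:AL} is trivial on them. Therefore
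\begin{equation}\label{eq:split}
\cC^\ad_\kappa\simeq\cC^{L,\ad}_\kappa\boxtimes_D\cC^{R,\ad}_\kappa
\end{equation}
as braided tensor categories.

The following equivalence under level shifts is known in simply laced and other types \cite{CDN,M}. We include a proof that covers all types.

\begin{prop}\label{prop:shift}
If $1/\kappa'-1/\kappa\in r^\vee\Z$, there is a braided equivalence $\cC^{L,\ad}_\kappa\to\cC^{L,\ad}_{\kappa'}$ that preserves labels. If $\kappa-\kappa'\in\Z$, the same holds for $\cC^{R,\ad}_\kappa$ and $\cC^{R,\ad}_{\kappa'}$.
\end{prop}

\begin{proof}
The second statement is the first one for $\check\g$. The form $\langle\beta,\gamma\rangle=r^\vee(\beta,\gamma)$ is integral and even on $Q$. So the braided category of $U_v(\g)$-modules with weights in $Q$ depends only on $v$, and it suffices to compare $v$ with $-v$.

Put $e_i=\langle\alpha_i,\alpha_i\rangle/2$. The element $K_i$ acts on weight $\beta$ by $v^{\langle\alpha_i,\beta\rangle}$, and we use the coproduct
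\[
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .
\]
Since the form is even, there is a bimultiplicative $\sigma:Q\times Q\to\{\pm1\}$ with $\sigma(\beta,\gamma)\sigma(\gamma,\beta)=(-1)^{\langle\beta,\gamma\rangle}$. On the weight space $\beta$ of a module $M$ define
\[
E_i'=\sigma(\beta,\alpha_i)E_i,\qquad F_i'=(-1)^{e_i}\sigma(\alpha_i,\alpha_i)\sigma(\alpha_i,\beta)F_i .
\]
Then $[E_i',F_j']=0$ for $i\neq j$, and $[E_i',F_i']=(-1)^{e_i+\langle\alpha_i,\beta\rangle}[E_i,F_i]$. These are the relations at $-v$. In a Serre relation the $s$-th monomial acquires the relative sign $(-1)^{s\langle\alpha_i,\alpha_j\rangle}$, and so does the $s$-th quantum binomial coefficient when $v$ is replaced by $-v$. We obtain a $U_{-v}(\g)$-module $M'$ with the same weights, and $M\mapsto M'$ is invertible.

On vectors of weights $\beta$ and $\gamma$ put $J(u_1\otimes u_2)=\sigma(\gamma,\beta)\,u_1\otimes u_2$. The coproduct formulas show that $J:M_1'\otimes M_2'\to(M_1\otimes M_2)'$ commutes with $E_i'$ and $F_i'$. It is a tensor structure because $\sigma$ is bimultiplicative.

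A product of two simple modules is generated by the product of a highest and a lowest weight vector. With these in the appropriate order, the braiding acts on it as $v^{\langle\beta,\gamma\rangle}$ times the flip. Conjugation by $J$ multiplies this scalar by $(-1)^{\langle\beta,\gamma\rangle}$. Hence the equivalence is braided.
\end{proof}

The universal grading group of $\cC^{L,\ad}_\kappa$ is trivial, so its pivotal structure is unique. Every tensor equivalence between such categories therefore preserves dimensions. These are the usual quantum dimensions,
\begin{equation}\label{eq:dim}
\dim T^\kappa_{\lambda,0}=\sum_{\beta}m_\lambda(\beta)\,e^{2\pi i(\beta,\rho)/\kappa}\qquad(\lambda\in P_+\cap Q),
\end{equation}
where $m_\lambda(\beta)$ are the weight multiplicities of the simple $\g$-module of highest weight $\lambda$.

\section{Full field algebras}

\begin{defi}
A \emph{theory of degenerate fields} at levels $(\kappa,\kappa')$ is a nondegenerate haploid commutative algebra $A$ in $(\cC_\kappa\boxtimes_D\cC_{\kappa'}^\rev)_\oplus$ with $\theta_A=\Id_A$. If $A=\bigoplus_iM_i\otimes N_i$, its space of states is the $\cW^\kappa\otimes\cW^{\kappa'}$-module $\cH=\bigoplus_iM_i\otimes\overline{N_i}$.
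\end{defi}

The condition on the twist says that the spin $L_0-\bar L_0$ has integral eigenvalues. The scaling dimension is $L_0+\bar L_0$. The next statement is the construction of \cite{HK,K}. It does not need rationality, because every correlation function involves only finitely many modules.

\begin{prop}\label{prop:fields}
A theory of degenerate fields carries operators $\YY(u,z,\bar z)$, for $u\in\cH$, that are single-valued in $z\in\CC^\times$ and have the following properties. Below, $\phi$ is any element of the graded dual of $\cH$.
\begin{enumerate}
\item They extend the holomorphic action of $\cW^\kappa$ and the antiholomorphic action of $\cW^{\kappa'}$. Moreover $\YY(u,z,\bar z)\one=e^{zL_{-1}+\bar z\bar L_{-1}}u$.
\item For $|z_1|>|z_2|>|z_1-z_2|>0$ both sides of
\[
\phi\big(\YY(u_1,z_1,\bar z_1)\YY(u_2,z_2,\bar z_2)u_3\big)=\phi\big(\YY(\YY(u_1,z_1-z_2,\bar z_1-\bar z_2)u_2,z_2,\bar z_2)u_3\big)
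\]
converge absolutely, and they are equal.
\item The series $\phi(\YY(u_1,z_1,\bar z_1)\cdots\YY(u_k,z_k,\bar z_k)\one)$ converges absolutely for $|z_1|>\dots>|z_k|$. It extends to a single-valued real analytic function of $k$ distinct points of $\CC$, and this function is invariant under permutations of the pairs $(u_j,z_j)$.
\item The vacuum two-point function is nondegenerate.
\end{enumerate}
\end{prop}

\begin{proof}
A component of $m$ between three simple summands is a finite sum $\sum_s\mathcal I_s\otimes\mathcal I_s'$ of products of intertwining operators. These have no logarithms, since $L_0$ acts semisimply. Define $\YY(u\otimes u',z,\bar z)$ on this component as $\sum_s\mathcal I_s(u,z)\otimes\mathcal I'_s(u',\bar z)$, with $\log\bar z=\overline{\log z}$. All spins are integers, so the exponents of $z$ and $\bar z$ differ by integers and $\YY$ is single-valued. Property 1 is the unit axiom, and Property 4 is the nondegeneracy of $A$.

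Fusion products have finite length. Hence every series in Properties 2 and 3 is a finite sum of terms $f(z)g(\bar z)$, where $f$ and $g$ are matrix coefficients of products or iterates of intertwining operators among $C_1$-cofinite modules. By \cite{H,HLZ} these converge absolutely in the stated regions and continue analytically along all paths of distinct points.

The associativity isomorphism is defined by equating products and iterates near real points $z_1>z_2>z_1-z_2>0$. So associativity of $m$ gives the identity in Property 2 near such points. Both sides are real analytic on a connected region, so it holds throughout.

Finally, continue a product along the half turn that exchanges $z_j$ and $z_{j+1}$. On the holomorphic factor this applies the braiding in positions $j,j+1$. The conjugate variables make the opposite half turn, so the inverse braiding is applied to the other factor. Together this is the braiding of $\cC_\kappa\boxtimes_D\cC_{\kappa'}^\rev$. It fixes the $k$-fold multiplication, because $A$ is commutative and associative. The half turns generate the braid group, which proves Property 3.
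\end{proof}

A field is holomorphic when its state is killed by $\bar L_{-1}$. A vector killed by $L_{-1}$ in a module of a vertex algebra is the image of the vacuum under a module map \cite[Section 4.7]{LL}. Hence the holomorphic fields are exactly the summands $M_i\otimes\one$ for which $N_i$ is the vacuum module. The antiholomorphic fields are described in the same way.

\section{Theories at quadratic levels}

Let $a,b$ be positive integers, $n=r^\vee ab$ and $\xi=\sqrt{1+4/n}$. The number $\xi$ is irrational, since $n(n+4)$ is not a square. The positive solution of \eqref{eq:levels} is
\begin{equation}\label{eq:solution}
\kappa=\frac{a(\xi+1)}2,\quad \kappa'=\frac{a(\xi-1)}2,\quad \frac1\kappa=\frac{r^\vee b(\xi-1)}2,\quad \frac1{\kappa'}=\frac{r^\vee b(\xi+1)}2 .
\end{equation}

\begin{thm}\label{thm:exist}
The space $\cH_{a,b}$ of \eqref{eq:H} is the space of states of a theory of degenerate fields, and it has all the properties stated in Main Theorem 1. If $\g$ is simply laced and $a=b$, then $c=\bar c$ and every state other than the vacuum has positive scaling dimension.
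\end{thm}

\begin{proof}
By \eqref{eq:levels} both parts of Proposition \ref{prop:shift} apply. With \eqref{eq:split} they give a braided equivalence $\cC^\ad_\kappa\to\cC^\ad_{\kappa'}$ that preserves labels. Theorem \ref{thm:canonical} then makes \eqref{eq:H} a nondegenerate haploid commutative algebra.

By \eqref{eq:h} the summand $(\lambda,\mu)$ has spin
\[
h^\kappa_{\lambda,\mu}-h^{\kappa'}_{\lambda,\mu}=\frac a2(\mu,\mu+2\rho^\vee)-\frac{r^\vee b}2(\lambda,\lambda+2\rho).
\]
This is an integer for $\lambda\in Q$ and $\mu\in Q^\vee$. So the twist is trivial and Proposition \ref{prop:fields} applies. Only the summand $(0,0)$ contains a vacuum module on either side, which identifies the two chiral algebras.

The lowest scaling dimension of the summand $(\lambda,\mu)$ is $\Phi(x,y)-\Phi(\rho,\rho^\vee)$, where
\[
\Phi(x,y)=\frac{|x-\kappa y|^2}{2\kappa}+\frac{|x-\kappa'y|^2}{2\kappa'} .
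\]
This form is positive definite because $\kappa\neq\kappa'$. So finitely many summands, and a finite dimensional space of states, lie below any bound.

By \eqref{eq:c} and \eqref{eq:solution}, each of $c(\kappa)$ and $c(\kappa')$ is a rational number minus $6\xi(r^\vee b|\rho|^2+a|\rho^\vee|^2)$. Hence each generates $\Q(\xi)=K$.

If $\g$ is simply laced and $a=b$, then $\kappa'=1/\kappa$, and so $c=\bar c$. Using $2(x,y)\le|x|^2+|y|^2$ we get
\[
\Phi(x,y)-\Phi(\rho,\rho)\ \geq\ \Big(\tfrac12\sqrt{a^2+4}-1\Big)\big(|x|^2+|y|^2-2|\rho|^2\big).
\]
The right side is positive unless $\lambda=\mu=0$.
\end{proof}

\begin{rem}
Every real quadratic field has infinitely many totally positive units $\varepsilon>1$ with $\varepsilon\equiv1\pmod{r^\vee}$. For these, $n=\varepsilon+\varepsilon^{-1}-2$ is a positive multiple of $r^\vee$. So each such field occurs infinitely often.
\end{rem}

\begin{rem}
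Since $\kappa$ is irrational, $\kappa y$ is equidistributed modulo $Q$ as $y$ runs over large boxes in $\rho^\vee+Q^\vee$. Take these boxes deep in the dominant chamber. Then \eqref{eq:h} shows that the holomorphic weights of primary fields accumulate at $(c-l)/24<0$. In particular $\cH_{a,b}$ is not unitary.
\end{rem}

\section{The partition function is modular}

Give $\R^{l,l}=\h_\R\oplus\h_\R$ the quadratic form $\frac12(p_L^2-p_R^2)$. For $w\in W$ define a linear map to $\R^{l,l}$ by
\[
\iota_w(x,y)=(p_L,p_R)=\Big(\frac{x-\kappa y}{\sqrt\kappa},\ \frac{wx-\kappa'y}{\sqrt{\kappa'}}\Big).
\]
Put $\Lambda_w=\iota_w(Q\oplus Q^\vee)$ and $\delta_w=\iota_w(\rho,\rho^\vee)$.

\begin{lem}\label{lem:lattice}
The group $\Lambda_w$ is an even lattice of signature $(l,l)$, and $\delta_w$ lies in its dual $\Lambda_w^*$. Its covolume is
\[
\vol(\Lambda_w)=[P:Q]\,\det(\varepsilon^{1/2}-\varepsilon^{-1/2}w).
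\]
\end{lem}

\begin{proof}
The four blocks of $\iota_w$ commute, so its determinant is $\det(\varepsilon^{1/2}w-\varepsilon^{-1/2})$. As $w$ is orthogonal and $\varepsilon>1$, the absolute value of this is $\det(\varepsilon^{1/2}-\varepsilon^{-1/2}w)>0$. The lattice $Q^\vee$ is dual to $P$, so $Q\oplus Q^\vee$ has covolume $[P:Q]$.

By \eqref{eq:levels} the irrational terms cancel in
\[
\tfrac12(p_L^2-p_R^2)=\tfrac a2|y|^2-\tfrac{r^\vee b}2|x|^2+\big((w-1)x,y\big).
\]
This is an integer on $Q\oplus Q^\vee$. The pairing of $\iota_w(x,y)$ with $\delta_w$ is
\[
a(\rho^\vee,y)-r^\vee b(\rho,x)+\big((w-1)\rho,y\big)+\big((w-1)x,\rho^\vee\big),
\]
and each term is an integer for $x\in Q$ and $y\in Q^\vee$.
\end{proof}

For $\gamma\in\Lambda_w^*/\Lambda_w$ let
\[
\Theta_{w,\gamma}(\tau)=\sum_{p\in\gamma+\Lambda_w}q^{p_L^2/2}\,\bar q^{\,p_R^2/2},
\]
and put $\Theta_w=\Theta_{w,\delta_w}$. Poisson summation gives
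\begin{equation}\label{eq:poisson}
\Theta_{w,\gamma}(-1/\tau)=\frac{|\tau|^l}{\vol(\Lambda_w)}\sum_{\gamma'\in\Lambda_w^*/\Lambda_w}e^{-2\pi i(\gamma,\gamma')}\,\Theta_{w,\gamma'}(\tau).
\end{equation}
The functions $\Theta_{w,\gamma}/|\eta|^{2l}$ transform in the Weil representation of $\Lambda_w$ \cite[Section 4]{B}. The signature is even, so this representation is trivial on the principal congruence subgroup of the level of $\Lambda_w$.

\begin{thm}\label{thm:modular}
Main Theorem 2 holds with these functions $\Theta_w$. The partition function is invariant under $\Gamma(M)$, where $M$ is the least common multiple of the levels of the $\Lambda_w$.
\end{thm}

\begin{proof}
The partition function is the sum of $\chi^\kappa(x,y)\overline{\chi^{\kappa'}(x,y)}$ over strictly dominant $x\in\rho+Q$ and $y\in\rho^\vee+Q^\vee$. Both cosets are $W$-stable, and \eqref{eq:char} is alternating in $x$ and in $y$. So the summand is $W\times W$-invariant and vanishes on the walls. Therefore
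\[
Z_{a,b}=\frac{1}{|W|^2|\eta|^{2l}}\sum_{u,u'\in W}\sgn(uu')\sum_{x\in\rho+Q}\ \sum_{y\in\rho^\vee+Q^\vee}q^{|ux-\kappa y|^2/2\kappa}\,\bar q^{\,|u'x-\kappa'y|^2/2\kappa'} .
\]
After the substitution $x\mapsto u^{-1}x$, the inner double sum is $\Theta_w$ with $w=u'u^{-1}$. It converges absolutely by Lemma \ref{lem:lattice}, which justifies the rearrangement. This proves the formula for $Z_{a,b}$. Modularity and invariance under $\Gamma(M)$ follow from the transformation law above.

Apply \eqref{eq:poisson} at $\tau=i/t$. As $t\to0^+$ the zero vector dominates each sum, and $\eta(i/t)^{-2l}\sim e^{\pi l/6t}$. Hence $e^{-\pi l/6t}Z_{a,b}(it)$ tends to
\[
\frac1{|W|}\sum_{w\in W}\frac{\sgn(w)}{\vol(\Lambda_w)}=\frac{\varepsilon^{-l/2}}{[P:Q]}\cdot\frac1{|W|}\sum_{w\in W}\frac{\sgn(w)}{\det(1-\varepsilon^{-1}w)} .
\]
By Molien's formula, the last average is the Hilbert series of the $W$-alternating polynomials at $\varepsilon^{-1}$. These form a free module over the invariants, generated in degree $N$. So the average equals $\varepsilon^{-N}\prod_i(1-\varepsilon^{-d_i})^{-1}$. Since $\sum_id_i=N+l$ and $\dim\g=2N+l$, the limit is $\varepsilon^{\dim\g/2}/([P:Q]\,|G(\varepsilon)|)$.
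\end{proof}

\begin{ex}
Let $\g=\mathfrak{sl}_2$ and $a=b$. The primary field $(r,s)$, with $r$ and $s$ odd, has
\[
\text{spin}\ \ \frac{a(s^2-r^2)}4,\qquad \text{scaling dimension}\ \ \frac{\sqrt{a^2+4}}{4}\,(r^2+s^2-2)-(rs-1).
\]
For $a=1$ the level is the golden ratio. The lightest nontrivial primary is then the scalar $(3,3)$, of dimension $4\sqrt5-8$.

The two lattices have Gram matrices $\left(\begin{smallmatrix}-2a&0\\0&2a\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}-2a&-4\\-4&2a\end{smallmatrix}\right)$. For $a=3$ the odd parts of their discriminant groups are $\Z_3^2$ and $\Z_{13}$. This is the pair of groups that appears in the Haagerup modular data \cite{EG}.
\end{ex}

\section{Modularity forces a quadratic level}

In this section $\kappa,\kappa'>0$ and the central charges $c(\kappa)$, $c(\kappa')$ are irrational. By \eqref{eq:c}, the levels are then irrational too.

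Let $G$ and $\check G$ be the simply connected groups of $\g$ and $\check\g$. By Theorem \ref{thm:AL}, every tensor subcategory of $\cC_\kappa$ has the fusion rules of a quotient of $G\times\check G$. We use the fact that an isomorphism between the Grothendieck semirings of two connected reductive groups comes from an isomorphism of the groups \cite{KLV}.

\begin{lem}\label{lem:pure}
The chiral algebras of any theory $A$ of degenerate fields at levels $(\kappa,\kappa')$ are $\cW^\kappa$ and $\cW^{\kappa'}$.
\end{lem}

\begin{proof}
The holomorphic summands form a nondegenerate haploid commutative algebra $B$ in $(\cC_\kappa)_\oplus$ whose conformal weights are integers. By \eqref{eq:h},
\begin{equation}\label{eq:hmod}
h^\kappa_{\lambda,\mu}\equiv\frac{(\lambda,\lambda+2\rho)}{2\kappa}+\frac{\kappa\,(\mu,\mu+2\rho^\vee)}2\pmod\Q .
\end{equation}
So $B$ contains no nontrivial simple object of $\cC^L_\kappa$ or of $\cC^R_\kappa$, and Lemma \ref{lem:goursat} applies to this pair.

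Suppose that $B\neq\one$. Then a nontrivial quotient of $G$ is isomorphic to a quotient of $\check G$, and $B$ pairs the two adjoint representations. Thus $B$ contains $T^\kappa_{\lambda,\mu}$, where $\lambda$ and $\mu$ are the highest roots of $\g$ and $\check\g$. The isomorphism of root systems sends $\lambda$ to $\mu$ and $\rho$ to $\rho^\vee$, and it multiplies the form by some $s\in\Q_{>0}$. Now \eqref{eq:hmod} gives $\kappa^{-1}+s\kappa\in\Q$. Since $|\rho^\vee|^2=s|\rho|^2$, formula \eqref{eq:c} gives $c(\kappa)\in\Q$, a contradiction. The antiholomorphic side is treated in the same way.
\end{proof}

We also need the behaviour of characters on the imaginary axis. Weyl's denominator formula for $\check\g$ turns \eqref{eq:char} into
\begin{equation}\label{eq:sinh}
\chi^\kappa(x,\rho^\vee)(it)=\eta(it)^{-l}\,e^{-\pi t(|x|^2/\kappa+\kappa|\rho^\vee|^2)}\prod_{\alpha>0}2\sinh\big(\pi t(x,\alpha^\vee)\big).
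\end{equation}
Moreover $\eta(it)^{-2l}\sim t^le^{\pi l/6t}$ as $t\to0^+$. In particular the vacuum summand contributes
\begin{equation}\label{eq:vac}
Z_{\mathrm{vac}}(it)\sim C\,t^{2N+l}e^{\pi l/6t},\qquad C>0 .
\end{equation}

\begin{thm}\label{thm:class}
Main Theorem 3 holds.
\end{thm}

\begin{proof}
Existence follows from Theorems \ref{thm:exist} and \ref{thm:modular}. Conversely, let $A$ be modular. Then $Z(it)$ is a nonzero convergent series $\sum_jm_je^{-2\pi(u_j+v_j)/t}$. Hence
\begin{equation}\label{eq:nopower}
Z(it)\sim C_1e^{C_2/t}\qquad(t\to0^+)
\end{equation}
for constants $C_1\neq0$ and $C_2$, with no power of $t$.

By Lemmas \ref{lem:pure} and \ref{lem:goursat}, $A=\bigoplus_XX\otimes E(X)^*$ for a tensor equivalence $E$ between tensor subcategories of $\cC_\kappa$ and $\cC_{\kappa'}$. On labels, $E$ is given by an isomorphism between two quotients of $G\times\check G$. These quotients have zero, one or two simple factors. Zero factors are excluded by \eqref{eq:vac} and \eqref{eq:nopower}.

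\emph{One factor is impossible.} Apply Feigin--Frenkel duality on either side if necessary. We may then assume that $E$ sends $T^\kappa_{\lambda,0}$ to $T^{\kappa'}_{\sigma\lambda,0}$. Here $\sigma$ is a diagram automorphism, and $\lambda$ runs over the dominant elements of a lattice between $Q$ and $P$. By \eqref{eq:sinh},
\[
Z(it)\sim t^le^{\pi l/6t}\sum_{x=\lambda+\rho}e^{-\pi t(1/\kappa+1/\kappa')|x|^2}\prod_{\alpha>0}4\sinh^2\big(\pi t(x,\alpha^\vee)\big).
\]
In the variable $\sqrt t\,x$, the sum multiplied by $t^{l/2-N}$ is a Riemann sum. By dominated convergence it tends to a positive Gaussian integral over the dominant chamber. So $Z(it)\sim C\,t^{N+l/2}e^{\pi l/6t}$, which contradicts \eqref{eq:nopower}.

\emph{Two factors give the level conditions.} The domain and the image of $E$ now contain $\cC^\ad_\kappa$ and $\cC^\ad_{\kappa'}$. If $E$ interchanges the two factors, then $\g\cong\check\g$, and we apply Feigin--Frenkel duality on the antiholomorphic side. So we may assume that
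\[
E(T^\kappa_{\lambda,\mu})=T^{\kappa'}_{\sigma\lambda,\sigma'\mu}\qquad(\lambda\in Q,\ \mu\in Q^\vee)
\]
for diagram automorphisms $\sigma$ and $\sigma'$.

Put $\delta=1/\kappa'-1/\kappa$. Integrality of the spin of a summand $(\lambda,0)$ with $\lambda\ne0$ gives $\delta\in\Q$. The restriction of $E$ to $\cC^{L,\ad}_\kappa$ preserves the dimensions \eqref{eq:dim}, and these are $\sigma$-invariant. The characters of the adjoint group separate the $W$-orbits in its maximal torus $\Hom(Q,\CC^\times)$. Hence there is $w\in W$ with
\[
\frac{(\beta,\rho)}{\kappa'}-\frac{(\beta,w\rho)}{\kappa}=\delta(\beta,\rho)+\frac{(\beta,\rho-w\rho)}{\kappa}\in\Z\qquad\text{for all }\beta\in Q .
\]
As $\kappa$ is irrational, $w\rho=\rho$. Taking for $\beta$ a simple root of minimal length, so that $(\beta,\rho)=1/r^\vee$, we obtain $\delta\in r^\vee\Z$. The same argument for $\check\g$ gives $\kappa-\kappa'\in\Z$. These two numbers have the same sign.

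It remains to exclude $\kappa=\kappa'$. For large integers $j$ take $y=(2j+1)\rho^\vee\in\rho^\vee+Q^\vee$. Choose $x\in\rho+Q$ at bounded distance from $\kappa y$. Then $x$ is strictly dominant. Diagram automorphisms fix $y$, so by \eqref{eq:h} both conformal weights of the corresponding summand stay bounded as $j\to\infty$. Thus $Z$ diverges, a contradiction.

After exchanging $\kappa$ and $\kappa'$ if necessary, \eqref{eq:levels} holds with positive $a$ and $b$. The statement about central charges follows from Theorem \ref{thm:exist}.
\end{proof}

Finally, the restriction to a proper subgroup in Main Theorem 2 cannot be removed.

\begin{prop}\label{prop:noS}
No theory of degenerate fields at positive irrational levels has a convergent partition function with $Z(-1/\tau)=Z(\tau)$.
\end{prop}

\begin{proof}
We have $x\neq\kappa y$ for all labels, since $\kappa$ is irrational. By \eqref{eq:c} and \eqref{eq:h}, every eigenvalue of $L_0+\bar L_0-(c+\bar c)/24$ is therefore larger than $-l/12$. Convergence implies that there is a least eigenvalue, say $-l/12+d$ with $d>0$. Then $Z(i/t)=O(e^{\pi l/6t-2\pi d/t})$ as $t\to0^+$. On the other hand $Z(it)\geq Z_{\mathrm{vac}}(it)$, which is eventually larger by \eqref{eq:vac}.
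\end{proof}

\begin{thebibliography}{CJORY}

\bibitem[AF]{AF} T. Arakawa and E. Frenkel, \emph{Quantum Langlands duality of representations of W-algebras}, Compos. Math. 155 (2019).

\bibitem[AFO]{AFO} M. Aganagic, E. Frenkel and A. Okounkov, \emph{Quantum $q$-Langlands correspondence}, Trans. Moscow Math. Soc. 79 (2018).

\bibitem[AL]{AL} T. Arakawa and H. Li, \emph{The Aganagic--Frenkel--Okounkov conjecture at irrational levels}, arXiv:2612.23968.

\bibitem[AM]{AM} G. Anderson and G. Moore, \emph{Rationality in conformal field theory}, Comm. Math. Phys. 117 (1988).

\bibitem[B]{B} R. Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. 132 (1998).

\bibitem[BFLT]{BFLT} N. Benjamin, A. L. Fitzpatrick, W. Li and J. Thaler, \emph{Descending into the modular bootstrap}, arXiv:2604.01275.

\bibitem[C]{C} T. Creutzig, \emph{Fusion categories for affine vertex algebras at admissible levels}, Selecta Math. 25 (2019).

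\bibitem[CDN]{CDN} T. Creutzig, G. Dhillon and S. Nakatsuka, \emph{The Kazhdan--Lusztig category of W-algebras of simply-laced Lie algebras at irrational levels}, arXiv:2603.04667.

\bibitem[CJORY]{CJORY} T. Creutzig, C. Jiang, F. Orosz Hunziker, D. Ridout and J. Yang, \emph{Tensor categories arising from the Virasoro algebra}, Adv. Math. 380 (2021).

\bibitem[CKM]{CKM} T. Creutzig, S. Kanade and R. McRae, \emph{Gluing vertex algebras}, Adv. Math. 396 (2022).

\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, \emph{Modular-invariance of trace functions in orbifold theory and generalized Moonshine}, Comm. Math. Phys. 214 (2000).

\bibitem[E]{E} D. E. Evans, \emph{A vertex operator algebra for the S-fold realisation of a non-unitary Haagerup--Izumi modular fusion category}, arXiv:2610.26341.

\bibitem[EG]{EG} D. E. Evans and T. Gannon, \emph{The exoticness and realisability of twisted Haagerup--Izumi modular data}, Comm. Math. Phys. 307 (2011).

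\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Amer. Math. Soc., 2015.

\bibitem[F]{F} M. Flohr, \emph{W-algebras, new rational models and completeness of the $c=1$ classification}, Comm. Math. Phys. 157 (1993).

\bibitem[GK]{GK} D. Gang and D. Kim, \emph{Generalized non-unitary Haagerup--Izumi modular data from 3D S-fold SCFTs}, J. High Energy Phys. (2023).

\bibitem[H]{H} Y.-Z. Huang, \emph{$C_1$-cofiniteness and vertex tensor categories}, arXiv:2509.20737.

\bibitem[HK]{HK} Y.-Z. Huang and L. Kong, \emph{Full field algebras}, Comm. Math. Phys. 272 (2007).

\bibitem[HKOC]{HKOC} M. Halpern, E. Kiritsis, N. Obers and K. Clubok, \emph{Irrational conformal field theory}, Phys. Rep. 265 (1996).

\bibitem[HLZ]{HLZ} Y.-Z. Huang, J. Lepowsky and L. Zhang, \emph{Logarithmic tensor category theory, VII and VIII}, arXiv:1110.1929 and arXiv:1110.1931.

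\bibitem[K]{K} L. Kong, \emph{Full field algebras, operads and tensor categories}, Adv. Math. 213 (2007).

\bibitem[KL]{KL} D. Kazhdan and G. Lusztig, \emph{Tensor structures arising from affine Lie algebras, I--IV}, J. Amer. Math. Soc. 6 (1993) and 7 (1994).

\bibitem[KLV]{KLV} D. Kazhdan, M. Larsen and Y. Varshavsky, \emph{The Tannakian formalism and the Langlands conjectures}, Algebra Number Theory 8 (2014).

\bibitem[L]{L} G. Lusztig, \emph{Monodromic systems on affine flag manifolds}, Proc. Roy. Soc. London Ser. A 445 (1994).

\bibitem[LL]{LL} J. Lepowsky and H. Li, \emph{Introduction to vertex operator algebras and their representations}, Birkh\"auser, 2004.

\bibitem[M]{M} Y. Moriwaki, \emph{Quantum coordinate ring in WZW model and affine vertex algebra extensions}, Selecta Math. 28 (2022).

\bibitem[R]{R} S. Ribault, \emph{Exactly solvable conformal field theories}, arXiv:2411.17262.

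\bibitem[V]{V} C. Vafa, \emph{Toward classification of conformal theories}, Phys. Lett. B 206 (1988).

\bibitem[Z]{Z} L. Zhang, \emph{Vertex tensor category structure on a category of Kazhdan--Lusztig}, New York J. Math. 14 (2008).

\end{thebibliography}

\end{document}
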